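# Minimax Bounds for Metric Graph Reconstruction via Graph Minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecci, Rinaldo and Wasserman (2014) bounded the minimax risk of recovering the topology of a metric graph in $\mathbb R^D$ from a random sample, both without noise and with tubular noise. We give a short, self-contained proof of these bounds. Its main step is that two regular graphs at small Hausdorff distance are minors of each other up to subdivision, and are therefore isomorphic. Hence any regular graph that fits a dense sample has the correct topology. The argument never locates a vertex or estimates a degree, and it needs weaker sampling conditions than the original.

## 1. Introduction

Point clouds recorded from roads, neurons or geological faults concentrate near a network of curves. A basic question is how many observations are needed to determine the topology of that network: its junctions, its endpoints, and the edges joining them.

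Lecci, Rinaldo and Wasserman (2014), henceforth LRW, answered this question with lower and upper bounds on the minimax risk. The hard part of their result is deterministic. It says that a sample which is dense enough, in a sense made explicit by the geometry of the graph, determines the topology. They approach it by following the algorithm of Aanjaneya et al. (2012) through a planar configuration that is argued to be the worst case.

We replace that analysis by a comparison of two graphs that fit the same data. The geometric input is that nearby points of a graph are joined by a path that stays nearby. This lets us carry connected sets from either graph to the other, so that each is a minor of a subdivision of the other. Counting cycles and vertices then shows that they are isomorphic.

We obtain all four minimax bounds of LRW, and exact reconstruction for every sampling density and noise level that their conditions allow. Our estimator is defined by a fitting criterion, and we do not claim that it can be computed efficiently. Some change of estimator is necessary, since the original algorithm with its prescribed tuning can return an extra vertex (Example 1).

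*Outline.* Section 2 fixes the model. Section 3 proves the deterministic reconstruction result, and Section 4 derives the risk bounds. Section 5 comments on the rates.

*Related Work.* The closest earlier proofs detect vertices by counting clusters in a shell around each sample point, and then assemble the labelled points into a graph. This is the method of Aanjaneya et al. (2012) and LRW, of Bokor, Turner and Williams (2021) for straight edges, and of Zhao et al. (2026, Lemma 1) under a chord–arc condition. Fasy et al. (2018) and Majhi (2022) recover the homotopy type, which does not distinguish one tree from another. An intrinsic analogue of our Proposition 4, for edges much longer than the Gromov–Hausdorff distance, appears in Section 4 of arXiv:2612.50187.

Our tools have precedents. Moving well-separated connected sets between spaces is the idea behind fat minors; see Georgakopoulos and Papasoglu (2023). Comparing nearby spaces through quantitative local connectivity goes back to Borsuk and to Petersen (1990). Lemma 3 is elementary and we claim no novelty for it. Section 4 uses Le Cam's two-point method with one of the pairs of LRW, and a covering argument in the manner of Niyogi, Smale and Weinberger (2008).

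## 2. Background and Assumptions

A metric graph $G\subset\mathbb R^D$ is a finite union of smooth curves, its edges, which meet only at their endpoints, its vertices. Loops, parallel edges and several components are allowed. The distance $d_G$ is the length of a shortest path in $G$, and is infinite between components. We write $G\simeq G'$ if the underlying pseudographs are isomorphic. Euclidean balls $B(u,r)$ are open, and $G_\sigma$ is the set of points at distance at most $\sigma\ge0$ from $G$.

Fix $b,\tau,\xi>0$ and $0<\alpha\le\pi$, and put $m=\min(b,\alpha\tau)$. Following LRW, let $\mathcal G$ be the class of graphs with these properties.

- **A1.** Every vertex has degree 1 or at least 3.
- **A2.** Every edge has length at least $b$ and reach at least $\tau$.
- **A3.** Any two edge-ends at a vertex make an angle of at least $\alpha$.
- **A4.** If $d_G(x,y)\ge m$, then $\|x-y\|\ge\xi$.

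Reach at least $\tau$ means that the normal discs of radius $\tau$ along the edge are disjoint. We use only the standard consequence that a unit-speed parametrization $\gamma$ satisfies $\|\gamma''\|\le1/\tau$ (Niyogi, Smale and Weinberger, 2008, Proposition 6.1).

**Definition 1.** A finite sample $\mathbb Y$ is *$\delta/2$-dense* in a set $A$ if every point of $A$ is at distance less than $\delta/2$ from $\mathbb Y$.

The data are $n$ independent draws from a distribution $P$ attached to a graph $G\in\mathcal G$ of total length at most $L$. There are two models.

*Noiseless.* $P$ is supported on $G$ and has density at least $a>0$ with respect to arc length. The length of $G$ is then at most $1/a$, so we may assume $aL\le1$.

*Tubular Noise.* $P$ is uniform on $G_\sigma$, where $\sigma>0$.

In either model the minimax risk is
$$R_n=\inf_{\hat G}\sup_P P^n(\hat G\not\simeq G).$$
The table lists the derived quantities used below.

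| Symbol | Value | Meaning |
|---|---|---|
| $m$ | $\min(b,\alpha\tau)$ | intrinsic scale; $m\le\pi\tau$ |
| $c$ | $2\tau\sin\frac{m}{2\tau}$ | chord scale; $2m/\pi\le c\le m$ |
| $S$ | $\sin(\alpha/2)$ | angle factor |
| $\varepsilon$ | $\min\{\xi/2,\ cS/10\}$ | tolerated Hausdorff error |
| $\eta$ | $5\varepsilon/(4S)$ | connection radius; $\varepsilon<\eta\le c/8$ |

## 3. Performance Analysis for a Fitting Estimator

We show that a graph in $\mathcal G$ is determined up to isomorphism by its position to within $\varepsilon$. This takes one geometric lemma and one combinatorial lemma.

### 3.1 Joining nearby points

Let $\gamma:[0,s]\to G$ be a unit-speed arc within one edge. Its tangent turns at rate at most $1/\tau$. For $s\le2\pi\tau$, projection on the tangent at the midpoint gives
$$\|\gamma(s)-\gamma(0)\|\ge\int_{-s/2}^{s/2}\cos(t/\tau)\,dt=2\tau\sin\frac{s}{2\tau}.$$
In particular, loops have length at least $2\pi\tau\ge2m$. For $0<s\le m$ we have
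$$\|\gamma(s)-\gamma(0)\|\ge\frac{cs}{m},\qquad \angle\bigl(\gamma(s)-\gamma(0),\gamma'(0)\bigr)\le\frac{s}{2\tau}.\tag{1}$$
The first inequality follows from the concavity of the sine. For the second, let $w$ be any unit vector within angle $\frac\pi2-\frac s{2\tau}$ of $\gamma'(0)$. Then
$$\langle\gamma(s)-\gamma(0),w\rangle\ge\int_0^s\cos\Bigl(\frac\pi2-\frac s{2\tau}+\frac t\tau\Bigr)dt=0.$$
A vector having nonnegative inner product with all such $w$ lies within angle $s/(2\tau)$ of $\gamma'(0)$.

**Lemma 2.** *Let $G\in\mathcal G$ and $u\in\mathbb R^D$. Any two points of $G\cap B(u,\varepsilon)$ are joined by a path in $G\cap B(u,\eta)$.*

**Proof.** Let $x\ne y$ be two such points. Since $\|x-y\|<2\varepsilon\le\xi$, a shortest path between them has length $\lambda m$ with $\lambda<1$. It therefore contains at most one vertex. Split it at an interior point $v$ into two arcs, each within one edge. These arcs leave $v$ at an angle of at least $\alpha$, the angle being $\pi$ if $v$ is not a vertex.

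By (1), the angle $\theta$ between $x-v$ and $y-v$ is at least $\alpha-\lambda m/(2\tau)\ge(1-\lambda/2)\alpha$. By concavity, $\sin(\theta/2)\ge(1-\lambda/2)S$. The cosine law and (1) now give
$$\frac{cS}{5}>\|x-y\|\ge\bigl(\|x-v\|+\|y-v\|\bigr)\sin\frac\theta2\ge\lambda\Bigl(1-\frac\lambda2\Bigr)cS.$$
Hence $\lambda<1/4$, and so $\sin(\theta/2)\ge7S/8$. Two points of $B(u,\varepsilon)$ subtend the angle $\theta$ at $v$, so
$$\|v-u\|\le\frac{\varepsilon}{\sin(\theta/2)}<\eta.$$

Thus both arcs have their endpoints in $B(u,\eta)$. They stay within $\varepsilon+m/8<\tau$ of $u$, so along each of them
$$\frac{d^2}{dt^2}\|\gamma-u\|^2=2+2\langle\gamma-u,\gamma''\rangle>0.$$
The distance to $u$ is therefore largest at an endpoint. ∎

### 3.2 Nearby graphs are isomorphic

A loopless pseudograph $H$ is a *minor* of a pseudograph $K$ if $K$ contains disjoint connected subgraphs $K_v$, one for each vertex $v$ of $H$, together with a distinct edge from $K_v$ to $K_w$ for each edge $vw$ of $H$.

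For connected $K$, let $\beta(K)=|E(K)|-|V(K)|+1$, and let $\nu(K)$ be the number of vertices of degree other than 2. We order the pairs $\Phi(K)=(\beta(K),\nu(K))$ lexicographically. Subdividing an edge does not change $\Phi$.

**Lemma 3.** *If $H$ and $K$ are connected and $H$ is a minor of $K$, then $\Phi(H)\le\Phi(K)$. If equality holds, then $H$ and $K$ are homeomorphic.*

**Proof.** Since $K$ is connected, we can enlarge the $K_v$ until they cover all its vertices. Contract a spanning tree of each $K_v$, one edge at a time. This preserves $\beta$ and produces $H$, possibly with extra edges. If there are extra edges, then $\beta(H)<\beta(K)$.

Otherwise $\beta(H)=\beta(K)$, and we look at each contraction. If one end of the contracted edge has degree 2, the contraction undoes a subdivision, preserving both $\nu$ and the homeomorphism type. If neither end has degree 2, it merges two vertices counted by $\nu$, so $\nu$ decreases. ∎

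**Proposition 4.** *If $G,G'\in\mathcal G$ are at Hausdorff distance less than $\varepsilon$, then $G\simeq G'$.*

**Proof.** By A4, the components of either graph have disjoint open $\varepsilon$-neighborhoods. So each component of one graph lies in the neighborhood of exactly one component of the other. This pairs off the components at Hausdorff distance less than $\varepsilon$, and we may assume that $G$ and $G'$ are connected.

Subdivide each loop of $G$ at its midpoint. All edges still have length at least $m$. We will show that $G$ is now a minor of a subdivision of $G'$.

*Moving connected sets.* For $u\in G$, the set $G'\cap B(u,\varepsilon)$ is nonempty. By Lemma 2 it lies in a single component of $G'\cap B(u,\eta)$, which we call $T(u)$. Put $T(A)=\bigcup_{u\in A}T(u)$, an open subset of $G'$.

A point of $G'\cap B(u,\varepsilon)$ belongs to $T(w)$ for all $w$ sufficiently near $u$. So the component of $T(A)$ containing $T(u)$ is a locally constant function of $u\in A$. Consequently, if $A$ is connected, then $T(A)$ is connected, and hence arcwise connected.

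Define $T'$ in the same way from $G'$ to $G$. Then $W(u)=T'(T(u))$ is an arcwise connected subset of $G\cap B(u,2\eta)\subset B(u,c/4)$. It contains $u$, because $u\in T'(x)$ for any $x\in G'\cap B(u,\varepsilon)$.

*Keeping them apart.* For each vertex $v$ and edge $e$ of $G$, define
$$
\begin{aligned}
A_v&=\{u:d_G(u,v)\le m/4\}, & O_v&=\{u:d_G(u,v)<m/2\},\\
A_e&=\{u\in e:d_G(u,\partial e)\ge m/4\}, & O_e&=e\setminus\partial e,
\end{aligned}
$$
where $\partial e$ is the pair of endpoints of $e$. Each $A_i$ is connected.

We claim that $W(u)\subset O_i$ whenever $u\in A_i$. If not, take an arc in $W(u)$ from $u$ to its first point outside $O_i$.

- If $i$ is a vertex and the arc visits it, then the arc ends with a piece of length $m/2$ within one edge. By (1), the ends of that piece are at least $c/2$ apart.
- Otherwise the arc begins with a piece of length $m/4$ within one edge. By (1), that piece ends at least $c/4$ from $u$.

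Both cases contradict $W(u)\subset B(u,c/4)$, which proves the claim.

If $x\in T(A_i)\cap T(A_j)$, the claim gives $\emptyset\ne T'(x)\subset O_i\cap O_j$. For $i\ne j$, this forces $i$ and $j$ to be a vertex and an incident edge. Conversely, for such a pair $A_i$ meets $A_j$, so $T(A_i)$ meets $T(A_j)$.

*Reading off the minor.* For each incident pair choose $x_{ve}\in T(A_v)\cap T(A_e)$, and subdivide $G'$ at these points. Inside $T(A_v)$, join the points $x_{ve}$ by a connected subgraph $K_v$. For each edge $e=vw$, choose a path in $T(A_e)$ from $K_v$ to $K_w$ that meets them only at its ends. The subgraphs are disjoint, the paths are disjoint, and no path meets a third subgraph. Adding all but the last edge of each path to the subgraph where it starts gives the required minor.

By Lemma 3, $\Phi(G)\le\Phi(G')$. By symmetry equality holds, so $G$ and $G'$ are homeomorphic. By A1, their original vertices are exactly the points with no neighborhood homeomorphic to an open interval. A homeomorphism therefore matches vertices with vertices and edges with edges, and $G\simeq G'$. ∎

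*Remark.* One may read A4 with $m$ computed from each graph's own shortest edge, reach and smallest angle. Proposition 4 still holds. Since $c$ and $S$ are nondecreasing in $b,\tau,\alpha$, the proof of Lemma 2 runs with the graph's own parameters and the same $\varepsilon$, and gives a radius no larger than $\eta$. The only other use of A4 was to separate components.

### 3.3 Reconstruction from a dense sample

Fix $\delta>0$ such that
$$\sigma+\delta/2<\varepsilon.\tag{2}$$
Say that $H\in\mathcal G$ *fits* $\mathbb Y$ if $\mathbb Y$ is $\delta/2$-dense in $H$ and every sample point is at distance less than $\varepsilon-\delta/2$ from $H$. Let $\hat G$ be any graph that fits, or a fixed graph if none does.

This choice can be made measurably. Fitting is an open condition on $(H,\mathbb Y)$, so one can take the first fitting member of a fixed sequence that is dense in $\mathcal G$ for the Hausdorff distance.

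To compare (2) with the conditions of LRW, we recall their notation. For $\sigma<\tau(1-\cos(\alpha/2))$, define $\alpha'\in(0,\alpha]$ by $(\tau-\sigma)\cos(\alpha'/2)=\tau\cos(\alpha/2)$, and put
$$S'=\sin\frac{\alpha'}2,\qquad X=\tau S-(\tau-\sigma)S',\qquad r=\frac\delta2+\sigma+X+\frac{\delta}{2\sin(\alpha'/4)}.$$
They assume that $\mathbb Y$ is $\delta/2$-dense in the whole tube $G_\sigma$, and that
$$r+\delta<\xi-2\sigma,\qquad 0<\delta<\frac{(\tau-\sigma)\sin\frac{m-(\alpha-\alpha')\tau}{2\tau}-X\bigl(1+\frac2{S'}\bigr)-\frac{2\sigma}{S'}}{1+\frac3{S'}+\frac1{S'\sin(\alpha'/4)}}.\tag{3}$$

**Proposition 5.** *Let $G\in\mathcal G$, and let $\mathbb Y\subset G_\sigma$ be $\delta/2$-dense in $G$. If (2) holds, then $\hat G\simeq G$. Moreover, (3) implies (2).*

**Proof.** The graph $G$ fits $\mathbb Y$. By the triangle inequality, any two fitting graphs are at Hausdorff distance less than $\varepsilon$. Proposition 4 gives $\hat G\simeq G$.

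Now assume (3). The definition of $\alpha'$ gives
$$X\bigl(\tau S+(\tau-\sigma)S'\bigr)=\sigma(2\tau-\sigma).$$
As $S'\le S$, it follows that $X\ge\sigma/S$. In particular $r>0$, so the first condition yields $\sigma+\delta/2<\xi/2$. In the second, the numerator is at most $c/2-5\sigma/S$ and the denominator is at least $3/S$. Hence $5\sigma+3\delta<cS/2$, which yields $\sigma+\delta/2<cS/10$. ∎

Section 3.2 of LRW asserts this conclusion, under (3), for the output of the shell algorithm. The following example shows why we have not kept that estimator. Nothing else depends on it.

**Example 1. An extra vertex.** For $\sigma=0$, the algorithm marks a sample point if the sample in the surrounding shell, of radii $r$ and $r+\delta$, does not form exactly two clusters at scale $\delta$. It then also marks all sample points within $p_{11}=\delta/2+(r+\delta)/S$ of these. Each cluster of marked points becomes a vertex.

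Take $b=\tau=1$, $\alpha=\pi/3$ and $\xi$ small. Choose $\delta$ so that $r+\delta=\xi/2$. This satisfies (3), and is the value used in the noiseless upper bound of LRW. The tree
$$G=\bigl([-1,3]\times\{0,2\}\bigr)\cup\bigl(\{0\}\times[0,2]\bigr)\cup\bigl(\{2\}\times[\xi,2]\bigr)$$
belongs to $\mathcal G$ and has eight vertices. Take a $\delta/2$-dense sample in $G$ containing these vertices and the point $(2,0)$.

Every vertex is marked at the first stage, and every marked point is within $O(\xi)$ of a vertex. Since $p_{11}>\xi$, the leaf $(2,\xi)$ causes $(2,0)$ to be marked. These two points lie in different clusters, because their segments are $\xi>\delta$ apart. The output therefore has at least nine vertices.

## 4. Minimax Analysis

### 4.1 Lower Bounds

A vertex and the point at arc length $m$ along an incident edge are at graph distance $m$. So $\mathcal G$ is empty unless $\xi\le m$, which we now assume. For $\tau\le2/\pi$ we have $\alpha\tau\le2\sin(\alpha/2)$, and therefore
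$$\min\{b,\ 2\sin(\alpha/2),\ \xi,\ 2\pi\tau\}=\xi.\tag{4}$$
For this reason one pair of graphs can replace the four pairs in LRW.

**Theorem 6.** *Suppose $b\le L/3$. Put $t=a\xi$ in the noiseless case and $t=\xi/L$ in the tubular noise case. Then*
$$R_n\ge\tfrac12(1-t)^n\ge\tfrac12e^{-2tn}.$$

**Proof.** Let $G_0$ be a segment of length $L$, and obtain $G_1$ by removing an open interval of length $\xi$ from its middle. Since $\xi\le m\le b\le L/3$, both graphs belong to $\mathcal G$, and $t\le1/3$. We find distributions for them with $P_0\ge(1-t)P_1$.

Without noise, let $P_1$ be uniform on $G_1$, and let $P_0$ be $(1-t)P_1$ plus density $a$ on the gap. Both densities are at least $a$, because $aL\le1$.

With noise, the tube around $G_1$ lies in the tube around $G_0$. Their difference lies in the cylinder over the gap, which has at most a fraction $\xi/L$ of the larger volume. So the uniform distributions satisfy $P_0\ge(1-t)P_1$.

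For any estimator, let $E$ be the event that it returns the topology of $G_1$. Its two error probabilities add up to at least
$$P_0^n(E)+P_1^n(E^c)\ge(1-t)^n.$$
Finally, $1-t\ge e^{-2t}$ for $t\le1/3$. ∎

Take $L=1/a$ without noise and $L=1$ with noise. By (4), Theorem 6 gives both lower bounds in Section 4.1 of LRW, with the factor $1/2$ in place of $1/8$. Their noiseless statement omits the factor $1/8$ that appears in its proof. Some such factor is needed for small $n$, since a random guess among the finitely many possible topologies succeeds with probability independent of $\xi$. For $n\ge1/t$ it can be dropped, because then $\frac12(1-t)^n\ge e^{-2tn}$.

### 4.2 Upper Bounds

**Theorem 7.** *Let $\delta>0$ satisfy (2), as it does whenever (3) holds. In the noiseless case,*
$$R_n\le\frac{4L}{\delta}\exp\Bigl(-\frac{a\delta n}{4}\Bigr).$$
*In the tubular noise case, if $0<\sigma<\delta/8$,*
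$$R_n\le\frac{4L}{\delta}\exp\Bigl(-\frac{\delta n}{2^{D+2}\pi L}\Bigr).$$

**Proof.** Since $\delta<b$, we can cut the edges of $G$ into at most $4L/\delta$ arcs with lengths in $[\delta/4,\delta/2)$. If the sample meets $B(x,\delta/4)$ for the midpoint $x$ of every arc, then it is $\delta/2$-dense in $G$, and $\hat G\simeq G$ by Proposition 5. If each of these balls has probability at least $p$, a union bound gives
$$P^n(\hat G\not\simeq G)\le\frac{4L}\delta e^{-np}.$$
Without noise we can take $p=a\delta/4$.

With noise, place at least $\delta/(4\pi\sigma)$ points at arc-length spacing $\pi\sigma$ on the arc of length $\delta/4$ centered at $x$. By (1) and $c/m\ge2/\pi$, the balls of radius $\sigma$ around these points are disjoint. They lie in $G_\sigma\cap B(x,\delta/4)$.

On the other hand, cutting $G$ into arcs with lengths in $[\sigma,2\sigma)$ shows that at most $L/\sigma$ balls of radius $2\sigma$ cover $G_\sigma$. Comparing volumes, we can take
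$$p=\frac{\delta/(4\pi\sigma)}{2^DL/\sigma}=\frac{\delta}{2^{D+2}\pi L}.\qquad∎$$

The upper bounds in Section 4.2 of LRW are stated for particular values of $\delta$ satisfying (3), with $\sigma<\min\{3\tau/16,\delta/8\}$ in the noisy case. They read
$$\frac{8L}\delta\exp\Bigl(-\frac{a\delta n}{4L}\Bigr)\qquad\text{and}\qquad\frac{16L}\delta\exp\Bigl(-\frac{C_D'\,\delta(\tau-8\sigma)n}{\tau L}\Bigr).$$
Theorem 7 implies both. In their proof of the first, $a$ bounds the density with respect to length normalized to total mass one, so we apply Theorem 7 with $a/L$ in place of $a$. For the second, take $C_D'=1/(2^{D+2}\pi)$.

## 5. Discussion

The shorter argument also improves the dependence on the angle. Without noise, (3) permits $\delta$ of order $\min\{\alpha\xi,\alpha^2m\}$, whereas (2) permits $\delta$ of order $\min\{\xi,\alpha m\}$.

This removes the gap in $\alpha$ noted by LRW whenever some graph in $\mathcal G$ attains the angle $\alpha$. The points at arc length $m/2$ along the two sides of that angle are at graph distance $m$. By A4 and the curvature bound,
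$$\xi\le mS+\frac{m^2}{4\tau}\le\frac34\alpha m.$$
Since $cS/10\ge\alpha m/(5\pi^2)$, the choice $\delta=\xi/19$ satisfies (2). For $b\le L/3$, the noiseless risk therefore obeys
$$\frac12e^{-2a\xi n}\le R_n\le\frac{76L}{\xi}e^{-a\xi n/76}.$$
The two exponents differ only by an absolute constant. We do not know whether a polynomial-time algorithm succeeds under the whole of condition (2).
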